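\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fac}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\newtheorem*{thmA}{Theorem (instance of \ref{thm:main})}
\newtheorem*{thmB}{Theorem (see \ref{thm:derivations})}
\theoremstyle{definition}
\newtheorem{dfi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coa}{\mathrm{ca}}
\newcommand{\Sch}{\mathrm{Sch}}
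\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DAe}{\mathbf{DA}^{\mathrm{eff}}}
\newcommand{\bti}{\mathrm{Bti}^{*}}
\newcommand{\rbti}{\mathrm{Bti}_{*}}
\newcommand{\cHA}{\mathcal{H}_{\mathrm{A}}}
\newcommand{\cHN}{\mathcal{H}_{\mathrm{N}}}
\newcommand{\cHAe}{\mathcal{H}_{\mathrm{A}}^{\mathrm{eff}}}
\newcommand{\cHNe}{\mathcal{H}_{\mathrm{N}}^{\mathrm{eff}}}
\newcommand{\HAe}{\mathbf{H}_{\mathrm{A}}^{\mathrm{eff}}}
\newcommand{\HNe}{\mathbf{H}_{\mathrm{N}}^{\mathrm{eff}}}
\newcommand{\GA}{\mathcal{G}_{\mathrm{A}}}
\newcommand{\GN}{\mathcal{G}_{\mathrm{N}}}
\newcommand{\sA}{s_{\mathrm{A}}}
\newcommand{\sN}{s_{\mathrm{N}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

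\title{An isomorphism of motivic bialgebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choudhury and Gallauer identified the coordinate ring of Nori's motivic Galois group with the homology in degree~0 of Ayoub's motivic Hopf algebra. We extend this to all degrees, and we show that it holds before the Tate motive is inverted: with rational coefficients, Ayoub's effective motivic bialgebra is the result of applying Nori's construction to the total homology of pairs of varieties. We deduce that the generators of the higher homology of the motivic Hopf algebra are dual to the natural derivations of positive degree of the cohomology rings of affine varieties. Their conjectured vanishing remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Two motivic bialgebras}
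Let $k$ be a field with an embedding into $\CC$. There are two constructions of a motivic Galois group of $k$, and each passes through a bialgebra of effective motives.

Nori starts from the groups $\h_m(X(\CC),Z(\CC);\Q)$, for pairs of $k$-varieties $(X,Z)$, together with the maps induced by morphisms and the boundary maps of triples. Their matrix coefficients form a bialgebra $\HNe$. Inverting the coefficient $\sN$ of the Tate motive gives the coordinate ring of his group $\GN$.

Ayoub \cite{ayoub1} starts from the Betti realization $\bti$ on the triangulated category $\DAe$ of effective motives, and from its right adjoint $\rbti$. The complex $\cHAe=\bti\rbti\Q$ is a bialgebra in the derived category $\mathbf{D}(\Q)$. Inverting the coefficient $\sA$ of the Tate motive gives the motivic Hopf algebra $\cHA$. It has no homology in negative degrees, and Ayoub's group is $\GA=\Spec\h_0(\cHA)$.

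The theorem of Choudhury and Gallauer \cite[Thm.~9.1]{cg} states that $\GA\cong\GN$, with coefficients in any principal ideal domain. Two pieces of information are discarded on the way to this statement. The first is the homology of $\cHA$ in positive degrees. Ayoub conjectures that it vanishes \cite[\S2.4]{ayoub1}, but this is not known, and Nori's bialgebra has nothing to compare it with. The second is whatever is lost by inverting $\sA$ and $\sN$. A morphism $\h_0(\cHAe)\to\HNe$ is constructed in \cite[Cor.~7.7]{cg}, and it is shown there to be invertible after this localization.

Later work has carried the comparison over to motivic sheaves: see Tubach \cite{tubach}, Jacobsen and Terenzi \cite{jt}, and, for integral coefficients, Ruimy and Tubach \cite{rt}. Ayoub \cite{ayoub-weil} has proved the vanishing in negative degrees for the classical Weil cohomology theories in every characteristic. We are not aware of an unconditional comparison in positive degrees.

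\subsection*{Main result}
We show that nothing needs to be discarded. Nori's diagram has one vertex for each pair $(X,Z)$ and each degree $m$. Take instead a single vertex for each pair, and represent it by the total homology $\bigoplus_m\h_m(X,Z)$. Nori's construction then yields a graded coalgebra $\cHNe$. Its part of degree $i$ is spanned by symbols
\begin{equation*}
[X,Z;\omega,\gamma],\qquad \omega\in\h^m(X,Z),\quad\gamma\in\h_{m+i}(X,Z),
\end{equation*}
subject to bilinearity, functoriality and the boundary relation. Its part of degree $0$ is $\HNe$.

\begin{thmA}
The product of varieties makes $\cHNe$ a graded bialgebra over $\Q$, and there is a canonical isomorphism of graded bialgebras
\begin{equation*}
\cHNe\cong\h_*(\cHAe).
\end{equation*}
It induces an isomorphism of graded Hopf algebras $\cHNe[\sN^{-1}]\cong\h_*(\cHA)$.
\end{thmA}

As $\mathbf{D}(\Q)$ is the category of graded vector spaces, this determines $\cHAe$ and $\cHA$ as they are defined in \cite{ayoub1,cg}. The isomorphism $\GA\cong\GN$ is the degree $0$ part of the last assertion.

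Theorem~\ref{thm:main} contains three further statements.
\begin{itemize}
\item For each $n\geq1$, allowing only $m\leq n$ in generators and relations corresponds exactly to truncating the complex $\rbti\Q$ in cohomological degrees $\leq n$.
\item In degree $0$ the effective bialgebras agree over every principal ideal domain. (A related description of effective periods is stated by Ayoub in \cite[\S2.2]{ayoub-periods}.)
\item Over an arbitrary ring, symbols still present the homology of $\cHAe$ in all degrees, provided that $\gamma$ is taken to be a stable homotopy class. Some such change is needed, because of the Steenrod operations (Remark~\ref{rem:steenrod}).
\end{itemize}

Our proof also removes pairs and boundary maps from the picture. This leads to a description of the higher homology in which no category of motives appears.

\begin{thmB}
There is an isomorphism of graded algebras
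\begin{equation*}
\h_*(\cHA)\cong\mathcal{O}(\GN)\otimes\Sym(V_1\oplus V_2\oplus\cdots),
\end{equation*}
where $V_i$ sits in degree $i$, and the dual of $V_i$ is the space of derivations of degree $i$ of the ring $\h^*(X(\CC);\Q)$ which are natural in the affine $k$-variety $X$.
\end{thmB}

The best conceivable form of the comparison would be $\cHA\cong\mathcal{O}(\GN)$, which is Ayoub's conjecture. We do not prove it. By the theorem, it is equivalent to the vanishing of all natural derivations of positive degree. In that direction we only show that such derivations are locally constant in smooth projective families, which forces them to vanish on certain varieties (Proposition~\ref{pro:horizontal}).

\subsection*{About the proof}
An element of $\h_i(\cHAe)$ is a matrix coefficient of a complex of varieties, and a relation between such elements is witnessed by a morphism of complexes. In degree $0$ one can take complexes apart with Nori's Basic Lemma, as in \cite{cg} and \cite[\S10.1]{hms}. This is of no use in positive degrees. The pieces have homology in a single degree, so all their matrix coefficients of positive degree vanish.

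We go the other way, and assemble a whole diagram into one variety. First we forget that $\rbti\Q$ is linear, and regard it as a sequence of presheaves of spaces
\begin{equation*}
P_n\colon X\longmapsto\Map(X(\CC),K(\Q,n)).
\end{equation*}
Each $P_n$ is a filtered colimit of finite homotopy colimits of affine varieties. A finite homotopy colimit of affine varieties is modelled by a single, singular, affine variety. Hence every homology class on the topological realization of $P_n$ comes from a variety, and every relation comes from a morphism of varieties. This realization is an infinite loop space, and two classical theorems of topology let us pass from its homology to that of $\cHAe$.

The gluing of affine schemes is due to Ferrand \cite{ferrand}. Its use for building algebraic models of homotopy types is well established; see \cite[App.~A]{ehksy} and \cite{gk}. We use neither the six functors, nor Nori's realization functor, nor the main theorem of \cite{cg}.

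\subsection*{Outline of the article}
In \S\ref{sec:N} we define $\cHNe$ and its variants. In \S\ref{sec:betti} we study the topological realization of presheaves. In \S\ref{sec:A} we recall Ayoub's bialgebra and construct the comparison map. The geometric step is carried out in \S\ref{sec:models}, and the topological step in \S\ref{sec:symbols}. The main theorem is deduced in \S\ref{sec:main}, and \S\ref{sec:derivations} treats operations and derivations.

\subsection*{Notation and conventions}
Varieties are reduced and quasi-projective over $k$. A pair $(X,Z)$ consists of a variety and a closed subvariety. We write $\Sch$ for the category of separated $k$-schemes of finite type, and $\Aff$ and $\Sm$ for the full subcategories of affine and of smooth varieties. The (co)homology of $X$ is that of the space $X^{\an}=X(\CC)$. We use freely that $X^{\an}$ can be triangulated compatibly with finitely many closed subschemes \cite{hironaka}. The letter $\Lambda$ denotes a commutative ring.

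Spaces, spectra and presheaves of these are taken in the sense of $\infty$-categories \cite{htt}, so their colimits are homotopy colimits. A complex of $\Lambda$-modules is also regarded as a spectrum, whose homotopy groups are its homology groups. The suspension $\Sigma$ raises homological degrees by one, and its coordinate is written on the left. The truncation $\tau_{\geq-n}$ of a presheaf is formed objectwise. For spectra $E$ and $F$ we put $E_p(F)=\pi_p(F\otimes E)$, and for a space $T$ we put $E_p(T)=E_p(\Sigma^\infty_+T)$. The sphere spectrum is $\Sph$.

Coactions are written on the right. They are on the left in \cite{cg}; the change reverses the comultiplication on both sides of the comparison.

\section{Nori's coalgebra}\label{sec:N}
We recall what we need of Nori's theory, and then introduce the graded version of his coalgebra.

\subsection{Degree zero}
The vertices of Nori's diagram are the triples $(X,Z,m)$, represented by $\h_m(X,Z;\Lambda)$. Its edges are the morphisms of pairs and the boundaries of triples $X\supset Z\supset W$. A vertex is a \emph{good pair} if $X\setminus Z$ is smooth and $\h_*(X,Z;\Z)$ is free and concentrated in degree $m$. For a principal ideal domain $\Lambda$ one sets
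\begin{equation}\label{eq:nori}
\HNe=\varinjlim_{\mathscr{F}}\End(\h|_{\mathscr{F}})^\vee,
\end{equation}
where $\mathscr{F}$ runs through the full subdiagrams on finitely many good pairs. The K\"unneth isomorphism makes this coalgebra a bialgebra. Let $\sN$ be the matrix coefficient of the rank one comodule $\h_1(\Gm,\{1\})$. Then $\GN=\Spec\HNe[\sN^{-1}]$.

\begin{fac}[{Nori; see \cite[\S2 and Cor.~6.2]{cg}}]\label{fac:nori}\leavevmode
\begin{enumerate}
\item The coaction of $\HNe$ on the homology of good pairs extends to all the modules $\h_m(X,Z;\Lambda)$, compatibly with all edges.
\item An affine variety $X$ of dimension $d$ has a filtration by closed subvarieties $\emptyset=X_{-1}\subset X_0\subset\cdots\subset X_d=X$ such that $\dim X_m\leq m$ and each $(X_m,X_{m-1},m)$ is a good pair.
\end{enumerate}
\end{fac}

We put $X_m=X$ for $m>d$. As for a cell complex, it follows from~(2) that $\h_m(X_m;\Z)\to\h_m(X;\Z)$ is surjective, and that $\h^m(X;\Lambda)=0$ for $m>\dim X$ and every ring $\Lambda$.

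\subsection{Symbols}
Let $\Lambda$ be any ring and $E$ a connective spectrum. The cases of interest are $E=H\Q$, $H\Z$, $H\F_\ell$ and $\Sph$. A triple $X\supset Z\supset W$ gives a connecting map $\partial\colon X^{\an}/Z^{\an}\to\Sigma(Z^{\an}/W^{\an})$. We write $\partial$ also for the induced boundary in $E$-homology. The coboundary of a cohomology class $\omega$ is $\delta\omega=\Sigma\omega\circ\partial$. With this choice of signs, $\delta$ is the transpose of $\partial$ in ordinary homology.

\begin{dfi}\label{dfi:symbols}
Let $i\in\Z$ and $0\leq n\leq\infty$.
\begin{enumerate}
\item The $\Lambda$-module $N_i^n(E,\Lambda)$ is the quotient of
\begin{equation*}
\bigoplus_{(X,Z)}\ \bigoplus_{m\leq n}\h^m(X,Z;\Lambda)\otimes_{\Z}E_{m+i}(X,Z)
\end{equation*}
by the relations
\begin{equation*}
u^*\omega\otimes\gamma=\omega\otimes u_*\gamma,\qquad
\delta\omega\otimes\gamma=\omega\otimes\partial\gamma,
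\end{equation*}
for morphisms of pairs $u$ and for triples, whenever both sides belong to the direct sum. The class of $\omega\otimes\gamma$ is written $[X,Z;\omega,\gamma]$ or $[\omega,\gamma]$, and we omit $Z$ if it is empty. We call it a \emph{symbol} of \emph{degree} $i$ and \emph{level} $m$.
\item For finite $n$, the $\Lambda$-module $A_i^n(E,\Lambda)$ is the quotient of
\begin{equation*}
\bigoplus_{X\in\Aff}\h^n(X;\Lambda)\otimes_{\Z}E_{n+i}(X)
\end{equation*}
by the relations $u^*\omega\otimes\gamma=\omega\otimes u_*\gamma$ for morphisms $u$ in $\Aff$.
\end{enumerate}
\end{dfi}

Clearly $N_i^\infty(E,\Lambda)=\varinjlim_nN_i^n(E,\Lambda)$.

\begin{dfi}
Let $\Lambda$ be a field with prime field $\Lambda_0$. We set
\begin{equation*}
\cHN^{\leq n}=\bigoplus_{i}N_i^n(H\Lambda_0,\Lambda),\qquad\cHNe=\cHN^{\leq\infty}.
\end{equation*}
\end{dfi}

Thus $\cHNe$ is the quotient of $\bigoplus\h_*(X,Z;\Lambda)^\vee\otimes_\Lambda\h_*(X,Z;\Lambda)$ by the relations coming from morphisms and triples. In other words, it is Nori's coalgebra of the diagram with vertices $(X,Z)$, represented by total homology. Let $(e_j)$ be a homogeneous basis of $\h_*(X,Z;\Lambda)$, with dual basis $(e_j^*)$. The comultiplication and the counit are
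\begin{equation}\label{eq:coalgebra}
\Delta[\omega,\gamma]=\sum_j[\omega,e_j]\otimes[e_j^*,\gamma],\qquad\varepsilon[\omega,\gamma]=\omega(\gamma).
\end{equation}
The degree $0$ part of $\cHN^{\leq n}$ is the coalgebra of Nori's original diagram restricted to $m\leq n$. Its finite-dimensional comodules form the category $\mathsf{EHM}'_n$ of Ayoub and Barbieri-Viale \cite[\S3]{abv}, with coefficients in $\Lambda$.

\subsection{Reduction to affine varieties}\label{sec:gluing}
Let $Z\to X$ and $Z\to Y$ be closed immersions of affine varieties. The ring $\mathcal{O}(X)\times_{\mathcal{O}(Z)}\mathcal{O}(Y)$ is reduced. It is finitely generated by the Artin--Tate lemma, since $\mathcal{O}(X)\times\mathcal{O}(Y)$ is finite over it. Its spectrum $X\cup_ZY$ is the pushout in $\Aff$, and it is the union of the closed subvarieties $X$ and $Y$, which meet in $Z$ (cf.~\cite{ferrand}). By triangulation, $(X\cup_ZY)^{\an}$ is the homotopy pushout of $X^{\an}\leftarrow Z^{\an}\to Y^{\an}$.

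\begin{lem}\label{lem:reduction}
Let $n$ be finite. Every element of $A_i^n(E,\Lambda)$ is a single symbol, and the map $A_i^n(E,\Lambda)\to N_i^n(E,\Lambda)$ is surjective.
\end{lem}

\begin{proof}
The first assertion follows from the identity
\begin{equation*}
[X;\omega,\gamma]+[X';\omega',\gamma']=[X\sqcup X';(\omega,\omega'),(\gamma,\gamma')].
\end{equation*}
For the second, take a symbol $[X,Z;\omega,\gamma]$ of level $m\leq n$. By Jouanolou's lemma \cite{jouanolou} there is a torsor $u\colon X'\to X$ under a vector bundle with $X'$ affine. The class $\gamma$ lifts to $(X',u^{-1}Z)$, so we may assume that $X$ is affine.

Choose a closed embedding $Z\to\A^r$, and put $Y=X\cup_Z\A^r$. The morphism $(X,Z)\to(Y,\A^r)$ is an isomorphism in cohomology, so our symbol equals a symbol on $(Y,\A^r)$. The map $E_*(Y)\to E_*(Y,\A^r)$ is surjective because $\CC^r$ is contractible. Hence our symbol equals a symbol of level $m$ on $(Y,\emptyset)$.

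If $m<n$, consider the two edges
\begin{equation}\label{eq:suspension}
(\A^1\times Y,\{0,1\}\times Y)\xrightarrow{\ \partial\ }(\{0,1\}\times Y,\{0\}\times Y)\longleftarrow(\{1\}\times Y,\emptyset).
\end{equation}
Both induce isomorphisms in $E$-homology and in cohomology. So our symbol equals a symbol of level $m+1$ on an affine pair. We repeat the last two steps until the level is $n$.
\end{proof}

\section{Betti realization for presheaves}\label{sec:betti}
Ayoub's bialgebra is defined using smooth varieties, whereas our gluing constructions produce singular ones. In this section we show that the topological realization does not see the difference, and that it commutes with the passage to infinite loop spaces.

Let $\mathcal{C}$ be a full subcategory of $\Sch$. We identify its objects with the presheaves they represent. The functor $X\mapsto X^{\an}$ extends uniquely to a colimit-preserving functor $|\cdot|_{\mathcal{C}}$ from presheaves of spaces on $\mathcal{C}$ to spaces. Its right adjoint sends $F$ to the presheaf $X\mapsto\Map(X^{\an},F)$. In the same way, a presheaf of spectra $K$ has a realization
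\begin{equation}\label{eq:coend}
|K|_{\mathcal{C}}=\int^{X\in\mathcal{C}}K(X)\otimes\Sigma^\infty_+X^{\an},
\end{equation}
and the two realizations commute with $\Sigma^\infty_+$. If $K$ is defined on a larger category, then $|K|_{\mathcal{C}}$ means the realization of its restriction.

\begin{lem}\label{lem:cdh}
Suppose that $\mathcal{C}$ contains the smooth affine varieties. For every presheaf of spectra $K$ on $\Sch$, the map $|K|_{\mathcal{C}}\to|K|_{\Sch}$ is an equivalence.
\end{lem}

\begin{proof}
Let $j^*$ be the restriction to $\mathcal{C}$ and $j_!$ its fully faithful left adjoint. The map in question is the realization of $j_!j^*K\to K$. The cofibre $K'$ of this morphism vanishes on $\mathcal{C}$. By resolution of singularities, every object of $\Sch$ has a cdh cover by smooth affine varieties. Therefore $K'\to0$ is a cdh-local equivalence.

Let $F$ be a spectrum, and let $RF$ be the presheaf sending $X$ to the spectrum of maps from $\Sigma^\infty_+X^{\an}$ to $F$. Analytification turns Nisnevich squares into homotopy pushouts \cite[\S5]{di}. It does the same to abstract blow-up squares. Indeed, if $X'\to X$ is proper and an isomorphism away from a closed subscheme $Z$ with preimage $Z'$, then $X^{\an}$ is the topological pushout of $X'^{\an}\leftarrow Z'^{\an}\to Z^{\an}$, and the left arrow is a cofibration. So $RF$ sends both kinds of squares to cartesian squares, and $RF(\emptyset)=0$.

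By Voevodsky's theorem on cd-structures \cite{voe1,voe2}, a presheaf with these properties is local with respect to all cdh-local equivalences. (The theorem is about spaces; apply it to each $\Omega^\infty\Sigma^mRF$.) Thus $\Map(|K'|_{\Sch},F)=\Map(K',RF)$ is contractible. Since $F$ was arbitrary, $|K'|_{\Sch}=0$.
\end{proof}

From now on we drop the subscript for presheaves of spectra defined on $\Sch$. For presheaves defined on $\Aff$, in particular for all presheaves of spaces below, $|\cdot|$ means $|\cdot|_{\Aff}$.

\begin{lem}\label{lem:loops}
The realization of presheaves of spaces on $\Aff$ preserves finite products. If $C$ is a presheaf of connective spectra on $\Aff$, then $|C|$ is connective, and the natural map $|\Omega^\infty C|\to\Omega^\infty|C|$ is an equivalence.
\end{lem}

\begin{proof}
The final presheaf $\Spec k$ realizes to a point. The map $|P\times P'|\to|P|\times|P'|$ is an equivalence for representable presheaves, and both sides preserve colimits in each variable. This proves the first assertion.

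Put $C_m=\Omega^\infty\Sigma^mC$ for $m\geq0$. As $C_{m+1}$ is objectwise connected, it is the colimit of the \v{C}ech nerve of its base point. This nerve is a group object with terms $C_m^{\times q}$. Realization preserves finite products and colimits, so it takes this nerve to a group object in spaces with classifying space $|C_{m+1}|$. Consequently $|C_{m+1}|$ is connected and $|C_m|\to\Omega|C_{m+1}|$ is an equivalence. Finally $C=\colim_m\Sigma^{-m}\Sigma^\infty C_m$, so $|C|$ is the spectrum with spaces $|C_m|$.
\end{proof}

\section{Ayoub's bialgebra}\label{sec:A}
We now express Ayoub's bialgebra and its coaction in the terms of the previous section. This yields the comparison map.

\subsection{Recollection}
We write $\bti\colon\DAe\to\mathbf{D}(\Lambda)$ for the effective Betti realization with coefficients in $\Lambda$, and $\rbti$ for its right adjoint. One may use the Nisnevich or the \'etale topology; the resulting bialgebras are the same.

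\begin{fac}[{\cite{ayoub1,ayoub2}; see \cite[Pro.~3.7 and \S4]{cg}}]\label{fac:ayoub}\leavevmode
\begin{enumerate}
\item The category $\DAe$ is a monoidal Bousfield localization of the derived category of presheaves of $\Lambda$-modules on $\Sm$. The monoidal functor $\bti$ is induced by the derived left Kan extension of the functor of singular chains.
\item The object $\cHAe=\bti\rbti\Lambda$ is a commutative bialgebra in $\mathbf{D}(\Lambda)$. The projection morphism $U\otimes\cHAe\to\bti\rbti U$ is invertible for $U\in\mathbf{D}(\Lambda)$. The unit of the adjunction defines coactions
\begin{equation*}
\coa\colon\bti M\longrightarrow\bti\rbti\bti M\cong\bti M\otimes\cHAe,
\end{equation*}
which lift $\bti$ to a monoidal functor into comodules.
\item The homology of $\cHAe$ vanishes in negative degrees. If $\Lambda$ is a principal ideal domain, the bialgebra $\HAe=\h_0(\cHAe)$ is torsion-free.
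\item The same construction for the stable category $\DA$ gives a Hopf algebra $\cHA$, and $\h_*(\cHA)=\h_*(\cHAe)[\sA^{-1}]$. Here $\sA\in\HAe$ is the matrix coefficient of the Tate motive.
\end{enumerate}
\end{fac}

Let $B$ be the presheaf on $\Sch$ of singular cochains with values in $\Lambda$. By~(1), for a complex of presheaves $K$ on $\Sm$, the spectrum underlying $\bti K$ is the coend \eqref{eq:coend}. By adjunction, $\rbti\Lambda$ is the restriction of $B$ to $\Sm$. Hence $\cHAe=|B|$.

\begin{dfi}
For finite $n$ we set $\cHA^{\leq n}=\bti(\tau_{\geq-n}B|_{\Sm})=|\tau_{\geq-n}B|$. We also put $\cHA^{\leq\infty}=\cHAe$, which is the colimit of the $\cHA^{\leq n}$.
\end{dfi}

\subsection{Motives of pairs}
For a pair $(X,Z)$ let $\Sph(X,Z)$ be the cofibre of $\Sigma^\infty_+Z\to\Sigma^\infty_+X$ in presheaves of spectra on $\Sch$. Let
\begin{equation*}
\Lambda(X,Z)=\Lambda[\hom(-,X)]/\Lambda[\hom(-,Z)]
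\end{equation*}
be its $\Lambda$-linearization, and let $M(X,Z)\in\DAe$ be the restriction of $\Lambda(X,Z)$ to $\Sm$. A class $\omega\in\h^m(X,Z;\Lambda)$ is the same as a homotopy class of maps $\Sph(X,Z)\to\Sigma^mB$, or of $\Lambda$-linear maps $\Lambda(X,Z)\to\Sigma^mB$. We write $\tilde\omega$ for either.

\begin{lem}\label{lem:pairs}
The complex $\bti M(X,Z)$ is canonically isomorphic to the complex of singular chains of $(X^{\an},Z^{\an})$, compatibly with morphisms, boundaries and cross products. Regard $\omega\in\h^m(X,Z;\Lambda)$ as a map $\bti M(X,Z)\to\Sigma^m\Lambda$. Then
\begin{equation*}
\bti(\tilde\omega)=(\omega\otimes\id)\circ\coa\colon\ \bti M(X,Z)\longrightarrow\Sigma^m\cHAe.
\end{equation*}
\end{lem}

\begin{proof}
The isomorphism is Lemma~\ref{lem:cdh} for $K=\Lambda(X,Z)$ and $\mathcal{C}=\Sm$. The map $|K|_{\Sm}\to|K|_{\Sch}$ is a transformation of exact functors. It is compatible with objectwise tensor products, because the inclusion $\Sm\subset\Sch$ and analytification preserve finite products. This gives the stated compatibilities. In particular, the cross product is the realization of the morphism
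\begin{equation}\label{eq:cross}
M(X,Z)\otimes M(X',Z')\longrightarrow M(X\times X',X\times Z'\cup Z\times X').
\end{equation}

The counit $|B|_{\Sm}\to\Lambda$ factors through the counit $|B|_{\Sch}\to\Lambda$. So the restriction of $\tilde\omega$ to $\Sm$ is adjoint to $\omega$. That is, it is the unit $M(X,Z)\to\rbti\bti M(X,Z)$ followed by $\rbti(\omega)$. Now apply $\bti$, and use that the projection morphism is natural and commutes with suspension.
\end{proof}

For $Z=\emptyset$, the first assertion settles a point left open at the beginning of \cite[\S5]{cg}.

\subsection{The comparison map}
The presheaf $\Sph(X,Z)$ is objectwise connective. For $m\leq n$, the map $\tilde\omega$ therefore lifts to $\Sigma^m\tau_{\geq-n}B$, uniquely up to homotopy. Its realization induces a map
\begin{equation*}
|\tilde\omega|_*\colon E_{m+i}(X,Z)\longrightarrow E_{m+i}(\Sigma^m\cHA^{\leq n})=E_i(\cHA^{\leq n}).
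\end{equation*}
This is additive in $\omega$. The maps attached to $u^*\omega$ and $\delta\omega$ are $\tilde\omega\circ u$ and $\Sigma\tilde\omega\circ\partial$, so the relations of Definition~\ref{dfi:symbols} are respected. We obtain $\Lambda$-linear maps
\begin{equation}\label{eq:Psi}
\Psi\colon N_i^n(E,\Lambda)\longrightarrow E_i(\cHA^{\leq n}),\qquad[\omega,\gamma]\longmapsto|\tilde\omega|_*\gamma,
\end{equation}
compatible as $n\leq\infty$ varies.

Suppose that $E=HR$ for a ring $R$ mapping to $\Lambda$. The $R$-module structure on $\cHA^{\leq n}$ gives a left inverse $E_i(\cHA^{\leq n})\to\h_i(\cHA^{\leq n})$ of the Hurewicz map. Composing $\Psi$ with it, we get
\begin{equation}\label{eq:psi}
\psi\colon N_i^n(HR,\Lambda)\longrightarrow\h_i(\cHA^{\leq n}).
\end{equation}
For $n=\infty$, Lemma~\ref{lem:pairs} shows that $\psi$ sends a symbol to the corresponding matrix coefficient:
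\begin{equation}\label{eq:coefficient}
\psi[\omega,\gamma]=(\omega\otimes\id)(\coa(\gamma)).
\end{equation}

\section{Affine models}\label{sec:models}
This section contains the geometric step. We model a finite homotopy colimit of affine varieties by one affine variety, in such a way that the terms of the diagram still map to it algebraically.

\begin{lem}\label{lem:poset}
Let $J$ be a finite poset and $(X_j)_{j\in J}$ a diagram in $\Aff$. There are a diagram $(X'_j)_{j\in J}$ in $\Aff$, an affine variety $Y$, and morphisms
\begin{equation*}
X_j\longleftarrow X'_j\longrightarrow Y,
\end{equation*}
natural in $j$, with the following properties. Each $X'_j\to X_j$ is a projection $X_j\times\A^{r_j}\to X_j$, and the map $\hocolim_JX_j'^{\an}\to Y^{\an}$ is an equivalence.
\end{lem}

\begin{proof}
By induction on the size of $J$, we construct $X'\to X$ so that the following hold for every downward closed subset $I\subset J$.
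\begin{enumerate}
\item[(a)] The diagram $X'|_I$ has a colimit $Y_I$ in $\Aff$, and $Y_{I'}\to Y_I$ is a closed immersion for every downward closed $I'\subset I$.
\item[(b)] The map $\hocolim_IX'^{\an}\to Y_I^{\an}$ is an equivalence.
\end{enumerate}
The lemma then holds with $Y=Y_J$. For empty $J$ we take $Y_\emptyset=\emptyset$.

Let $j\in J$ be maximal, and suppose that $X'$ has been constructed on $J\setminus\{j\}$. Put $D=\{l\in J\mid l<j\}$. The morphisms $X'_l\to X_l\to X_j$ for $l\in D$ induce $Y_D\to X_j$. Choose a closed embedding $Y_D\to\A^{r_j}$. Together these define a closed immersion
\begin{equation*}
Y_D\longrightarrow X'_j:=X_j\times\A^{r_j}.
\end{equation*}
This extends the diagram $X'$ and the transformation $X'\to X$ to $J$.

We only have to consider subsets $I$ containing $j$. For these, set
\begin{equation*}
Y_I=Y_{I\setminus\{j\}}\cup_{Y_D}X'_j.
\end{equation*}
Both maps out of $Y_D$ are closed immersions, so this pushout exists by \S\ref{sec:gluing}. It is the colimit of $X'|_I$. If $j\notin I'$, then $Y_{I'}\to Y_{I\setminus\{j\}}\to Y_I$ is a composite of closed immersions. If $j\in I'$, then $\mathcal{O}(Y_I)\to\mathcal{O}(Y_{I'})$ is a pullback of the surjection $\mathcal{O}(Y_{I\setminus\{j\}})\to\mathcal{O}(Y_{I'\setminus\{j\}})$, and so it is surjective. This proves~(a).

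The nerve of $I$ is the union of the nerves of $I\setminus\{j\}$ and $D\cup\{j\}$, which meet in the nerve of $D$. Moreover $j$ is final in $D\cup\{j\}$. By induction, $\hocolim_IX'^{\an}$ is therefore the homotopy pushout of $Y_{I\setminus\{j\}}^{\an}\leftarrow Y_D^{\an}\to X_j'^{\an}$. By \S\ref{sec:gluing} this is $Y_I^{\an}$, which proves~(b).
\end{proof}

Let $F$ be a space, and let $P$ be the presheaf $X\mapsto\Map(X^{\an},F)$ on $\Aff$. An element $x\in\pi_0P(X)$ is a homotopy class of maps of presheaves $X\to P$. It induces $x_*\colon E_p(X)\to E_p(|P|)$.

\begin{pro}\label{pro:models}
Let $P$ be as above, $E$ a spectrum and $p\in\Z$.
\begin{enumerate}
\item Every element of $E_p(|P|)$ has the form $x_*\gamma$, for some $X\in\Aff$, $x\in\pi_0P(X)$ and $\gamma\in E_p(X)$.
\item If $x_*\gamma=0$, then there are a morphism $u\colon X\to Y$ in $\Aff$ and an element $y\in\pi_0P(Y)$ such that $u^*y=x$ and $u_*\gamma=0$.
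\end{enumerate}
\end{pro}

\begin{proof}
The presheaf $P$ is the colimit of the diagram of representables indexed by $\Aff_{/P}$. This simplicial set is the filtered union of its finite simplicial subsets $K$. Hence $P$ is the filtered colimit of the presheaves $Q_K$, where $Q_K$ is the colimit over $K$ \cite[Cor.~4.2.3.10]{htt}. In particular
\begin{equation}\label{eq:filtered}
E_p(|P|)=\varinjlim_KE_p(|Q_K|),\qquad\pi_0P(X)=\varinjlim_K\pi_0Q_K(X).
\end{equation}

Fix $K$ and write $Q=Q_K$. A finite simplicial set receives a cofinal map from the nerve of a finite poset $J$ \cite[4.2.3.14--4.2.3.16]{htt}. Since $\Aff$ is an ordinary category, the composite $J\to K\to\Aff$ is a strictly commutative diagram $(X_j)$, and $Q$ is its colimit in presheaves. Apply Lemma~\ref{lem:poset}, and let $Q'$ be the colimit of $(X'_j)$ in presheaves. Both maps
\begin{equation*}
Q\longleftarrow Q'\longrightarrow Y
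\end{equation*}
become equivalences after realization. As $\Map(-,P)=\Map(|-|,F)$, there is a map $y\colon Y\to P$ whose restriction to $Q'$ is homotopic to $Q'\to Q\to P$. Thus $E_p(|Q|)$ and $E_p(Y)$ have the same image in $E_p(|P|)$. With \eqref{eq:filtered} this proves~(1).

For~(2), use \eqref{eq:filtered} to choose $K$ and a lift $X\to Q$ of $x$ which kills $\gamma$. Colimits of presheaves are computed objectwise, so every component of the space $Q(X)$ meets the image of some set $\hom(X,X_j)$. Hence $X\to Q$ factors up to homotopy through a morphism of varieties $X\to X_j$. Using the zero section, lift it to $X\to X'_j$, and let $u$ be the composite $X\to X'_j\to Y$. The map $X\to X'_j\to Q'$ lifts both $X\to Q$ and $u$. So $u^*y=x$. Since $|Q'|\to|Q|$ is an equivalence, $\gamma$ dies in $E_p(|Q'|)$, and therefore $u_*\gamma=0$.
\end{proof}

\section{Presentation by symbols}\label{sec:symbols}
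We now apply Proposition~\ref{pro:models} to Eilenberg--MacLane spaces, with the following result.

\begin{thm}\label{thm:symbols}
Let $\Lambda$ be a ring, $E$ a connective spectrum, $i\in\Z$ and $1\leq n<\infty$. Assume one of the following:
\begin{enumerate}
\item[(a)] $i<n$;
\item[(b)] $E=H\Q$ and $\Lambda$ is a $\Q$-algebra.
\end{enumerate}
Then both maps
\begin{equation*}
A_i^n(E,\Lambda)\longrightarrow N_i^n(E,\Lambda)\xrightarrow{\ \Psi\ }E_i(\cHA^{\leq n})
\end{equation*}
are bijective. For $n=\infty$, the map $\Psi$ is bijective for all $\Lambda$, $E$ and $i$.
\end{thm}

The last assertion follows from case~(a) by passing to the colimit over $n$. So let $n$ be finite. We put $p=n+i$ and
\begin{equation*}
C=\Sigma^n\tau_{\geq-n}B|_{\Aff},\qquad P=\Omega^\infty C,\qquad T=|P|.
\end{equation*}
Then $P(X)=\Map(X^{\an},K(\Lambda,n))$ and $\pi_0P(X)=\h^n(X;\Lambda)$. By Lemma~\ref{lem:cdh} we have $|C|=\Sigma^n\cHA^{\leq n}$. By Lemma~\ref{lem:loops} we have $T=\Omega^\infty|C|$ and $|P\times P|=T\times T$, and by naturality the addition of $P$ realizes to the addition $\mu\colon T\times T\to T$.

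The counit $\Sigma^\infty_+T\to|C|$ induces a map $e\colon E_p(T)\to E_p(|C|)=E_i(\cHA^{\leq n})$. For affine $X$ and $\omega\in\h^n(X;\Lambda)$, the map $\tilde\omega$ is the composite $\Sigma^\infty_+X\to\Sigma^\infty_+P\to C$. Therefore
\begin{equation}\label{eq:factor}
\Psi[X;\omega,\gamma]=e(\omega_*\gamma).
\end{equation}

\begin{lem}\label{lem:connected}
The space $T$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
Let $q<n$. By Proposition~\ref{pro:models}(1), a class in $\h_q(T;\Z)$ has the form $\omega_*\gamma$ with $X$ affine, $\omega\in\h^n(X;\Lambda)$ and $\gamma\in\h_q(X;\Z)$. By Fact~\ref{fac:nori}(2) we may assume that $\dim X\leq q$, and then $\omega=0$. So the class comes from the base point. Hence the reduced homology of $T$ vanishes in degrees less than $n$. As $T$ is a loop space, its fundamental group is abelian, and the Hurewicz theorem gives the claim.
\end{proof}

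\begin{lem}\label{lem:exact}
Under either assumption of Theorem~\ref{thm:symbols}, the sequence
\begin{equation*}
E_p(T\times T)\xrightarrow{\ \mu_*-\mathrm{pr}_{1*}-\mathrm{pr}_{2*}\ }E_p(T)\xrightarrow{\ e\ }E_p(|C|)\longrightarrow0
\end{equation*}
is exact.
\end{lem}

\begin{proof}
The composite is zero, because $\mu$ is the sum of the two projections as a map to $\Omega^\infty|C|$. We shall use that the composite
\begin{equation}\label{eq:retraction}
\pi_q(T)\longrightarrow\pi_q(\Sigma^\infty T)\longrightarrow\pi_q(|C|)
\end{equation}
is bijective for all $q\geq0$.

Assume~(a), so that $p\leq2n-1$. By Lemma~\ref{lem:connected} and Freudenthal's theorem, the first map in \eqref{eq:retraction} is surjective for $q\leq2n-1$. So the second is bijective in this range, and it is surjective for all $q$. The fibre of $\Sigma^\infty T\to|C|$ thus has no homotopy below degree $2n$. As $E$ is connective, $E_p(\Sigma^\infty T)\to E_p(|C|)$ is bijective. Hence $e$ is surjective, and its kernel is the homology of the base point. On the homology of the base point, $\mu_*-\mathrm{pr}_{1*}-\mathrm{pr}_{2*}$ is $-\id$. This proves exactness.

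Assume~(b). Then $T$ is a connected infinite loop space whose homotopy groups are $\Q$-vector spaces. By the theorem of Milnor and Moore \cite[Appendix]{mm}, its Pontryagin algebra $\h_*(T;\Q)$ is the free graded-commutative algebra on $\pi_*(T)$. The first map of the sequence is
\begin{equation*}
a\otimes b\longmapsto ab-\epsilon(b)a-\epsilon(a)b,
\end{equation*}
where $\epsilon$ is the augmentation. Its image is spanned by $1$ and the decomposable elements. So $\pi_p(T)$ maps isomorphically onto its cokernel. Since $E_p(|C|)=\pi_p(|C|)$, we conclude by \eqref{eq:retraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbols}]
The first map is surjective by Lemma~\ref{lem:reduction}, so it suffices to show that the composite is bijective. It is surjective by \eqref{eq:factor}, Proposition~\ref{pro:models}(1) and Lemma~\ref{lem:exact}.

By Lemma~\ref{lem:reduction}, an element of its kernel is a symbol $[X;\omega,\gamma]$ with $e(\omega_*\gamma)=0$. By Lemma~\ref{lem:exact}, $\omega_*\gamma$ is the image of a class in $E_p(T\times T)$. Apply Proposition~\ref{pro:models}(1) to this class and the presheaf $P\times P$. We find an affine variety $Y$, classes $\alpha,\beta\in\h^n(Y;\Lambda)$ and $\zeta\in E_p(Y)$ such that
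\begin{equation*}
\omega_*\gamma=(\alpha+\beta)_*\zeta-\alpha_*\zeta-\beta_*\zeta\qquad\text{in }E_p(T).
\end{equation*}
Set
\begin{equation*}
X'=X\sqcup Y\sqcup Y\sqcup Y,\qquad\omega'=(\omega,\alpha+\beta,\alpha,\beta),\qquad\gamma'=(\gamma,-\zeta,\zeta,\zeta).
\end{equation*}
Then $\omega'_*\gamma'=0$. By bilinearity, $[X';\omega',\gamma']=[X;\omega,\gamma]$ in $A_i^n(E,\Lambda)$. Proposition~\ref{pro:models}(2) provides $u\colon X'\to X''$ in $\Aff$ and $\omega''\in\h^n(X'';\Lambda)$ with $u^*\omega''=\omega'$ and $u_*\gamma'=0$. Hence
\begin{equation*}
[X;\omega,\gamma]=[X';u^*\omega'',\gamma']=[X'';\omega'',u_*\gamma']=0.\qedhere
\end{equation*}
\end{proof}

\section{Main result}\label{sec:main}
It remains to match the algebraic structures. For linear forms $\omega$ and $\omega'$ on the homology of two pairs with field coefficients, let $\omega\times\omega'$ be the linear form on the homology of the product pair given by $a\times a'\mapsto\omega(a)\omega'(a')$.

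\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be a field of characteristic $0$. The formula
\begin{equation}\label{eq:product}
[\omega,\gamma]\cdot[\omega',\gamma']=(-1)^{im'}[\omega\times\omega',\gamma\times\gamma'],
\end{equation}
where $i$ is the degree of the first symbol and $m'$ is the level of the second, makes $\cHNe$ a graded-commutative bialgebra. The map
\begin{equation*}
\psi\colon\cHNe\longrightarrow\h_*(\cHAe)
\end{equation*}
is an isomorphism of graded bialgebras. It induces an isomorphism of graded Hopf algebras $\cHNe[\sN^{-1}]\cong\h_*(\cHA)$. Moreover, it is the colimit over $n\geq1$ of isomorphisms of graded vector spaces
\begin{equation*}
\psi\colon\cHN^{\leq n}\xrightarrow{\ \sim\ }\h_*(\cHA^{\leq n}).
\end{equation*}
\item Let $\Lambda$ be a principal ideal domain. Then $\psi$ induces an isomorphism of bialgebras $\HNe\cong\HAe$ which sends $\sN$ to $\sA$.
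\item Let $\Lambda$ be any ring. Then $\Psi\colon N_i^\infty(\Sph,\Lambda)\to\h_i(\cHAe)$ is bijective for every $i\in\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(3) is Theorem~\ref{thm:symbols} for $E=\Sph$.

\smallskip\noindent\emph{Proof of (1).}
The Hurewicz map of a rational spectrum is bijective. So Theorem~\ref{thm:symbols} for $E=H\Q$ shows that $\psi\colon\cHN^{\leq n}\to\h_*(\cHA^{\leq n})$ is bijective for $1\leq n\leq\infty$.

Let $(e_j)$ be a homogeneous basis of $\h_*(X,Z)$. By \eqref{eq:coefficient}, Ayoub's coaction is
\begin{equation*}
\coa(\gamma)=\sum_je_j\otimes\psi[e_j^*,\gamma].
\end{equation*}
Its coassociativity and counitality say precisely that $\psi$ respects the formulas \eqref{eq:coalgebra}. So $\psi$ is an isomorphism of coalgebras.

The cross product is a morphism of comodules, because it is the realization of \eqref{eq:cross} and the lift of $\bti$ to comodules is monoidal. By the Koszul sign rule, this means that
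\begin{equation*}
\coa(\gamma\times\gamma')=\sum_{j,l}(-1)^{(|\gamma|-|e_j|)|e'_l|}\,(e_j\times e'_l)\otimes\psi[e_j^*,\gamma]\,\psi[e_l'^*,\gamma'],
\end{equation*}
where $|\cdot|$ denotes the homological degree of a class. Comparing coefficients, we see that the product of $\h_*(\cHAe)$, transported along the bijection $\psi$, is given by \eqref{eq:product}. In particular that formula is well defined and gives a bialgebra structure. The unit is $[\Spec k;1,1]$.

The motive $M(\Gm,\{1\})$ is a shift of the Tate motive, so $\psi(\sN)=\sA$. The assertion about $\cHA$ now follows from Fact~\ref{fac:ayoub}(4).

\smallskip\noindent\emph{Proof of (2).}
Put $N=N_0^\infty(H\Z,\Lambda)$. Since $\cHAe$ is connective, its Hurewicz map is bijective in degree $0$. So $\psi\colon N\to\HAe$ is bijective by Theorem~\ref{thm:symbols}. In particular $N$ is torsion-free, by Fact~\ref{fac:ayoub}(3). We have to identify $N$ with $\HNe$.

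Let $G$ be the $\Lambda$-module defined like $N$, but using only good pairs and the edges between them. It is the filtered colimit of the analogous finitely generated modules $G_{\mathscr{F}}$, and $G_{\mathscr{F}}^\vee=\End(\h|_{\mathscr{F}})$. By \eqref{eq:nori}, the biduality maps give a surjection $q\colon G\to\HNe$ whose kernel is torsion. By Fact~\ref{fac:nori}(1), taking matrix coefficients defines a map $r\colon N\to\HNe$. If $a\colon G\to N$ is the obvious map, then $ra=q$.

We claim that $a$ is surjective. By Lemma~\ref{lem:reduction}, $N$ is generated by symbols $[X;\omega,\gamma]$ with $X$ affine. Let $m$ be the level of such a symbol, and filter $X$ as in Fact~\ref{fac:nori}(2). The class $\gamma$ comes from $X_m$. The restriction of $\omega$ to $X_m$ lifts to $(X_m,X_{m-1})$, since $\h^m(X_{m-1};\Lambda)=0$. So the symbol equals one on the good pair $(X_m,X_{m-1},m)$, which proves the claim.

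As $N$ is torsion-free, $a$ kills the kernel of $q$. It follows that $r$ is bijective. The bijection $\psi r^{-1}\colon\HNe\to\HAe$ sends each matrix coefficient of Nori's coaction on a good pair to the same matrix coefficient of Ayoub's coaction. The homology of a good pair is free and lies in one degree. So the computations in~(1) apply, without signs, and show that $\psi r^{-1}$ is a morphism of bialgebras sending $\sN$ to $\sA$.
\end{proof}

\begin{rem}
The isomorphism in~(2) is inverse to the morphism $\HAe\to\HNe$ of \cite[Cor.~7.7]{cg}. Indeed, by \cite[Lem.~8.3]{cg} that morphism preserves the matrix coefficients of pairs consisting of a smooth variety and a simple normal crossings divisor. By resolution of singularities, the good pairs of this kind account for all of $\HNe$. Inverting $\sN$ and $\sA$ therefore recovers the isomorphism of \cite[Thm.~9.1]{cg}.
\end{rem}

\begin{rem}\label{rem:steenrod}
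The assumption on the characteristic in~(1) is necessary, and Theorem~\ref{thm:symbols} measures the defect. For $\Lambda=\F_\ell$, the complex $\cHAe$ is the module $C^0(\Gal(\bar k/k),\F_\ell)$ of locally constant functions, placed in degree $0$ \cite[Cor.~1.27]{ayoub2}. Taking $E=H\F_\ell$, we get an isomorphism of graded vector spaces
\begin{equation*}
\cHNe\cong C^0(\Gal(\bar k/k),\F_\ell)\otimes\pi_*(H\F_\ell\otimes H\F_\ell).
\end{equation*}
The second factor is the dual Steenrod algebra.
\end{rem}

\section{Operations and derivations}\label{sec:derivations}
In this last section $\Lambda=\Q$. We dualize the main theorem, and obtain an elementary description of the higher homology of Ayoub's bialgebras.

\subsection{Operations}
A linear form $\lambda$ on symbols of degree $i$ corresponds to a family of linear maps $\theta$ lowering homological degree by $i$, through the rule
\begin{equation}\label{eq:dual}
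\lambda[\omega,\gamma]=\omega(\theta\gamma).
\end{equation}
The relations between symbols say that $\theta$ commutes with the edges. Theorems~\ref{thm:symbols} and~\ref{thm:main} therefore give the following.

\begin{cor}\label{cor:operations}\leavevmode
\begin{enumerate}
\item The dual of $\h_i(\cHAe)$ is the space of natural linear maps $\h_{*+i}(X,Z)\to\h_*(X,Z)$, on pairs of varieties, which commute with boundaries.
\item For $1\leq n<\infty$, the dual of $\h_i(\cHA^{\leq n})$ is the space of natural linear maps $\h_{n+i}(X)\to\h_n(X)$ on affine varieties.
\end{enumerate}
\end{cor}

\subsection{Derivations}
Let $i\geq1$. By a \emph{natural derivation of degree $i$} we mean a family of linear maps $\theta\colon\h_{*+i}(X)\to\h_*(X)$, natural in $X\in\Aff$, such that
\begin{equation}\label{eq:leibniz}
\theta(a\times b)=(-1)^{i|b|}\,\theta a\times b+a\times\theta b.
\end{equation}
No compatibility with boundaries is required. The maps $\theta'(a)=(-1)^{i|a|}\theta(a)$ satisfy the Leibniz rule with its usual sign. Cup products and cross products determine each other, through diagonals and projections. So, by transposition, natural derivations in this sense correspond to derivations of degree $i$ of the rings $\h^*(X)$ which are natural in $X\in\Aff$.

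\begin{thm}\label{thm:derivations}
Let $I$ be the kernel of the counit of $\h_*(\cHA)$, and put $V_i=(I/I^2)_i$ for $i\geq1$. The dual of $V_i$ is canonically the space of natural derivations of degree $i$. There is an isomorphism of graded algebras
\begin{equation*}
\h_*(\cHA)\cong\mathcal{O}(\GN)\otimes\Sym(V_1\oplus V_2\oplus\cdots),
\end{equation*}
where $\Sym$ denotes the free graded-commutative algebra. In particular, $\cHA$ is concentrated in degree $0$ if and only if every natural derivation of positive degree is zero.
\end{thm}

\begin{proof}
The dual of $V_i$ consists of the linear forms $\lambda$ on $\h_*(\cHA)$ which are supported in degree $i$ and satisfy
\begin{equation}\label{eq:eps}
\lambda(xy)=\lambda(x)\varepsilon(y)+\varepsilon(x)\lambda(y).
\end{equation}
Since $\varepsilon(\sN)=1$, Theorem~\ref{thm:main} identifies these with the linear forms on $\cHNe$ having the same properties. Let $\lambda$ be any linear form on $\cHNe$ supported in degree $i$, and define $\theta$ by \eqref{eq:dual}. The symbols $[X;\omega,\gamma]$ with $X$ affine span $\cHNe$, so $\lambda$ is determined by the restriction of $\theta$ to $\Aff$. By \eqref{eq:product}, condition \eqref{eq:eps} for these symbols is equivalent to \eqref{eq:leibniz}.

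It remains to show that every natural derivation $\theta$ arises from some $\lambda$. By Theorem~\ref{thm:symbols}, for each $n\geq1$ there is a unique linear form $\lambda_n$ on the degree $i$ part of $\cHN^{\leq n}$ which satisfies \eqref{eq:dual} for symbols of level $n$ on affine varieties. We have to check that the $\lambda_n$ are compatible.

Let $O=L\cup L'$ be the union of two affine lines glued along $\{0,1\}$. Let $o\in\h_1(O)$ be the generator corresponding to the path $[0,1]$ in $L$, and $o^*$ the dual class. For $X\in\Aff$ consider the edges
\begin{equation*}
(O\times X,\emptyset)\longrightarrow(O\times X,L'\times X)\longleftarrow(L\times X,\{0,1\}\times X),
\end{equation*}
followed by \eqref{eq:suspension}. The backward arrows are isomorphisms in homology. The resulting map $\h_{*+1}(O\times X)\to\h_*(X)$ sends $o\times a$ to $a$ and kills $\h_0(O)\otimes\h_*(X)$. Hence, for a symbol of level $n\geq0$,
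\begin{equation*}
[X;\omega,\gamma]=[O\times X;o^*\times\omega,o\times\gamma]\qquad\text{in }\cHN^{\leq n+1}.
\end{equation*}
Since $i\geq1$, we have $o^*(\theta o)=0$. So \eqref{eq:leibniz} gives
\begin{equation*}
\lambda_{n+1}[X;\omega,\gamma]=(o^*\times\omega)(\theta(o\times\gamma))=\omega(\theta\gamma).
\end{equation*}
Thus the $\lambda_n$ define a linear form $\lambda$ on $\cHNe$, and it satisfies \eqref{eq:dual} on affine varieties in every level, including level $0$. This proves the first assertion.

The second is standard. Put $H=\h_*(\cHA)$. Its degree $0$ part $H_0=\mathcal{O}(\GN)$ is both a Hopf subalgebra and a quotient of $H$. The resulting semidirect product decomposition gives an isomorphism of algebras $H\cong H_0\otimes H'$, where $H'=H\otimes_{H_0}\Q$. Now $H'$ is a connected graded-commutative Hopf algebra over $\Q$ with indecomposables $\bigoplus_{i\geq1}V_i$. By the theorem of Hopf and Leray \cite[\S7]{mm}, it is the free graded-commutative algebra on these.
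\end{proof}

\subsection{Partial vanishing}
We do not know whether nonzero natural derivations of positive degree exist. By Theorem~\ref{thm:derivations}, they extend uniquely to all pairs, and they even act on the realization of every motive. This constrains them. The next argument follows Deligne's Principle~B, in the form given to it by Andr\'e \cite{andre}.

\begin{pro}\label{pro:horizontal}
Let $\theta$ be a natural derivation of degree $i\geq1$. Let $\mathcal{X}\to S$ be smooth and projective of relative dimension $d$, with $S$ a smooth geometrically connected variety. Then the maps
\begin{equation*}
\theta\colon\h_{m+i}(X_t)\longrightarrow\h_m(X_t),\qquad t\in S(k),
\end{equation*}
are stalks of one morphism of local systems on $S^{\an}$. They all vanish in each of the following cases:
\begin{enumerate}
\item the two local systems have no irreducible constituent in common;
\item for one $t\in S(k)$, the K\"unneth projectors of $X_t$ are classes of algebraic cycles over $k$.
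\end{enumerate}
\end{pro}

\begin{proof}
We work in the stable category $\DA$ for the \'etale topology, which with rational coefficients is Voevodsky's category of motives. Let $\lambda$ be the linear form on $\h_*(\cHA)$ attached to $\theta$. The maps $(\id\otimes\lambda)\circ\coa$ extend $\theta$ to the homology of the Betti realization of every motive. They are natural and satisfy \eqref{eq:leibniz} for tensor products. We use the variant $\theta'$, which satisfies the usual Leibniz rule.

The motive $M(X_t)$ is dualizable, and $M(X_t)\otimes M(X_t)^\vee$ realizes to $\End(\h_*(X_t))$. Evaluation is a morphism of motives, so $\theta'$ acts on this algebra as the graded commutator with $\theta'_{X_t}$. Let $h_t$ be the endomorphism which is multiplication by $q$ on $\h_q(X_t)$. Then
\begin{equation*}
\theta'(h_t)=\theta'_{X_t}h_t-h_t\theta'_{X_t}=i\,\theta'_{X_t}.
\end{equation*}

Put $W=\Sigma^{2d}M(\mathcal{X}\times_S\mathcal{X})^\vee(d)$. Restriction to the fibre and Poincar\'e duality give morphisms of motives $W\to M(X_t)\otimes M(X_t)^\vee$. The $h_t$, for $t\in S^{\an}$, form a global section of the local system with stalks $\h^{2d}(X_t\times X_t)$. The Leray spectral sequence of a smooth projective morphism degenerates \cite{deligne}. So this section comes from a class $w\in\h^{2d}(\mathcal{X}\times_S\mathcal{X})$, which is the degree $0$ homology of the realization of $W$. By naturality, the class $i^{-1}\theta'(w)\in\h^{2d+i}(\mathcal{X}\times_S\mathcal{X})$ restricts to $\theta'_{X_t}$ for every $t\in S(k)$. This class defines the required morphism of local systems.

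In case~(1) that morphism is zero. In case~(2), $h_t$ is the realization of an endomorphism of $M(X_t)$, so it commutes with $\theta'_{X_t}$. Then $i\,\theta'_{X_t}=0$, and a morphism of local systems on a connected space which vanishes at one point is zero.
\end{proof}

\end{document}
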